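# ON OPTIMALITY OF STEPWISE MULTIPLE TEST PROCEDURES UNDER ARBITRARY PRIORITIES

Claude

*Autonomous unpublished manuscript*

Suppose that $k$ one-sided hypotheses are tested with strong control of the familywise error rate. Let $\beta_j$ be the smallest probability of rejecting at least $j$ false hypotheses when at least $j$ parameters are $\varepsilon$ or more. We find the largest attainable $\beta_j$ for every $j$, with no side constraint and under a much weakened monotonicity restriction on the rules. More generally, each ranking of $\beta_1,\dots,\beta_k$ leads to explicit successive bounds, which a binary search through the order statistics attains whenever its critical values are ordered. The results hold for symmetric rules without exchangeability, and for asymmetric rules under exchangeability, positive dependence and monotone likelihood ratio. They extend and correct the theorems of Lehmann, Romano and Shaffer.

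**1. Introduction.** Maximin properties of stepdown procedures (Holm [9]) and stepup procedures (Dunnett and Tamhane [5]) were obtained by Lehmann, Romano and Shaffer [11]. Their theorems give the best guaranteed probability of one rejection and of $k$ rejections. For an intermediate number, however, they compare a procedure only with rules whose rejection regions are nested with its own. The aim of this paper is to remove that constraint and to widen both the class of rules and the class of models.

Let $X=(X_1,\dots,X_k)$ have distribution $P_\theta$, $\theta\in\mathbf R^k$, and let $H_i$ be the hypothesis $\theta_i\le0$. A rule $E$ assigns measurably to each $x$ the set $E(x)$ of indices rejected. It controls the familywise error rate (FWER) if, for all $\theta$, it rejects some true hypothesis with probability at most $\alpha\in(0,1)$. For fixed $\varepsilon>0$, put

$$\beta_j(E)=\inf P_\theta\{E\text{ rejects at least }j\text{ false hypotheses}\},\tag{1}$$

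where the infimum is over all $\theta$ with at least $j$ coordinates $\ge\varepsilon$. (In [11] this inequality is strict, which is immaterial when probabilities are continuous in $\theta$.)

Write $x<y$ if $x_i<y_i$ for every $i$. We call $E$

- *monotone* if $E(y)=E(x)$ whenever $y_i\ge x_i$ for $i\in E(x)$ and $y_i<x_i$ for $i\notin E(x)$;
- *increasing* if $x\le y$ implies $E(x)\subset E(y)$;
- *weakly monotone* if $x<y$ implies that $E(y)$ is not a proper subset of $E(x)$.

The first is the restriction used in [11]. It excludes Hommel's procedure [10] and the usual closed combination tests, which are increasing. We shall require only the third, which follows from each of the other two. For increasing rules this is clear. If $E$ is monotone, $x<y$ and $E(y)\subsetneq E(x)$, let $w$ equal $y$ on $E(y)$, $x$ on $E(x)\setminus E(y)$ and $x-1$ elsewhere. Then $E(x)=E(w)=E(y)$, a contradiction. Some restriction of this kind is unavoidable ([11], Remark 2.5).

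Apart from this larger class of rules, the results go beyond Theorems 3.1 and 4.1 of [11] in four ways.

1. The unconstrained maximum of $\beta_j$ is found for every $j$, and not only for $j=1$ and $j=k$.
2. Every order of priority among the $\beta_j$ is treated, in place of two.
3. For symmetric rules, exchangeability is not needed.
4. For increasing rules, the stepup result needs no assumption on the critical values.

There is also a correction. Theorem 3.1 of [11] is false as stated, because an asymmetric rule can beat the stepdown procedure (Example 2.1). Condition (P) below rules this out.

The procedure that maximizes $\beta_j$ is the step-up-down procedure of Tamhane, Liu and Dunnett [17]. They proposed it for rejecting a specified number of hypotheses and compared powers within that family. Later work on optimality has taken other directions. Romano, Shaikh and Wolf [15] relate consonant closed tests to the maximin probability of one rejection. Gordon [7] proves an optimality property of Holm's procedure under unknown dependence. Rosset, Heller, Painsky and Aharoni [16] and Dubey and Huo [4] compute optimal rules for other power criteria by infinite-dimensional linear programming. Heller, Krieger and Rosset [8] and Li and Dong [12] optimize under monotonicity restrictions for two hypotheses. We know of no earlier determination of the maximum of (1) for $1<j<k$. The device of sending parameters to $\pm\infty$, which underlies our proofs, is taken from [11].

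Section 2 describes the case $k=3$ and Section 3 contains the main theorem. Section 4 concerns the order of the critical values, and Section 5 states what remains open. The proofs are collected in Section 6.

*Distributional assumptions.* Write $x_J=(x_i)_{i\in J}$, and let $x_{[1]}\ge x_{[2]}\ge\cdots$ be the ordered coordinates of a vector $x$. A set $M$ is increasing if $x\in M$ and $x\le y$ imply $y\in M$, and decreasing if its complement is increasing. The following assumptions, all made in [11], are in force throughout.

(A1) For increasing $M$, $P_\theta\{X\in M\}$ is nondecreasing in each $\theta_i$.

(A2) The law of $X_J$ depends only on $\theta_J$, and $X_i\to\pm\infty$ in probability as $\theta_i\to\pm\infty$.

(A3) $X$ has a positive density on $\mathbf R^k$.

We write $P_0$ and $P_\varepsilon$ when all $\theta_i$ equal $0$ or $\varepsilon$. The next condition is used only for asymmetric rules.

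(P) Under each of $P_0$ and $P_\varepsilon$, $X$ is exchangeable and $P\{X\in M\mid X_1=s\}$ is nondecreasing in $s$ for every increasing $M$. The ratio of the density of $X_1$ under $P_\varepsilon$ to that under $P_0$ is strictly increasing.

The dependence condition here is that of Benjamini and Yekutieli [1]. Condition (P) holds for independent statistics from a common family with strictly monotone likelihood ratio. It also holds for normal statistics with means $\theta_i$, equal variances and a common correlation in $[0,1)$.

A rule is *symmetric* if it commutes with permutations of the coordinates. It is *eligible* if it is weakly monotone, it controls the FWER, and either it is symmetric or (P) holds. Finally, define $f_1<\dots<f_k$ by

$$\min_{|N|=n}P_0\{\max X_N\le f_n\}=1-\alpha .$$

**2. The case $k=3$.** Suppose in this section that $X$ is exchangeable under $P_0$. If $\beta_1$ matters most and $\beta_2$ next, Theorem 3.1 below leads to the stepdown procedure. This compares $X_{[1]},X_{[2]},X_{[3]}$ in turn with $f_3,f_2,f_1$. The reverse ranking leads to the stepup procedure, which compares $X_{[3]},X_{[2]},X_{[1]}$ in turn with constants $d_1=f_1,d_2,d_3$.

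If $\beta_2$ matters most, neither is optimal. One should first compare the median with $f_2$. If it is larger, one rejects two hypotheses and examines $X_{[3]}$; otherwise one examines $X_{[1]}$. In the two remaining rankings $\beta_2$ comes last, and the median is examined only after both extremes.

The following example shows why symmetry or (P) enters the definition of eligibility. The rule is a weighted stepdown procedure of the graphical type of Bretz, Maurer, Brannath and Posch [2].

EXAMPLE 2.1. Let the $X_i-\theta_i$ be independent standard Cauchy variables with distribution function $F$, and let $\alpha=0.05$ and $\varepsilon=1$. Choose $f_1<s_1<f_2<s_2<f_3$ with $F(s_1)F(s_2)=1-\alpha$. Reading indices modulo 3, declare the following sets *stable*:

- the empty set;
- $\{i\}$, if $X_i\le f_1$;
- $\{i,i+1\}$, if $X_i\le s_1$ and $X_{i+1}\le s_2$;
- $\{1,2,3\}$, if $X_{[1]}\le f_3$.

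Let $E$ accept the hypotheses in the largest stable set and reject the others. Then $E$ is monotone, controls the FWER, and rejects something exactly when the stepdown procedure does. Yet its guaranteed probability of at least two rejections is strictly larger. The model satisfies all the assumptions of [11], so this contradicts the case $j=2$ of Theorem 3.1 there.

**3. General $k$.** Fix a ranking of the indices $1,\dots,k$, expressing the priority given to $\beta_1,\dots,\beta_k$. Call $m\ne l$ an *ancestor* of $l$ if $m$ is ranked ahead of $l$ and of every integer between $m$ and $l$. An ancestor of an ancestor is again an ancestor. Let $U(l)$ and $V(l)$ be the sets of ancestors of $l$ that are larger and smaller than $l$, respectively.

Critical values $t_l$ are defined in order of rank. Put

$$L_l=\{u\in\mathbf R^{k-l+1}:u_{[m-l+1]}\le t_m\text{ for all }m\in U(l)\},$$

and let $t_l$ solve

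$$\min_{|N|=k-l+1}P_0\{X_N\in L_l,\ \max X_N\le t_l\}=1-\alpha.\tag{2}$$

(Calibration at the worst subset is a familiar device for nonexchangeable statistics; see Liu [13].) Further, put

$$G_l=\{v\in\mathbf R^l:v_{[m]}>t_m\text{ for all }m\in V(l)\},\qquad S_l=G_l\cap\{\min v>t_l\},$$

$$\beta_l^*=\min_{|J|=l}P_\varepsilon\{X_J\in S_l\}.$$

The rule $D$ finds the number of rejections by a binary search.

1. Start with $a=0$ and $b=k+1$.
2. While $b>a+1$, let $l$ be the highest ranked index with $a<l<b$. If $x_{[l]}>t_l$, replace $a$ by $l$; otherwise replace $b$ by $l$.
3. Let $r(x)$ be the final value of $a$, and put $D(x)=\{i:x_i>t_{r(x)}\}$, where $t_0=\infty$.

The ranking $1,\dots,k$ gives the stepdown procedure. The ranking $k,\dots,1$ gives the stepup procedure, whose constants we write as $t_l=d_{k-l+1}$. The ranking

$$j,\ j-1,\dots,1,\ j+1,\dots,k\tag{3}$$

gives the step-up-down procedure of [17]. We say that the critical values are *ordered* if $t_1\ge\dots\ge t_k$. For the stepdown procedure they always are, by part (i) of the following lemma.

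LEMMA 3.1. (i) *Equation (2) has a unique solution. It satisfies $t_l\ge f_{k-l+1}$, with equality if $U(l)$ is empty.*

(ii) *If the critical values are ordered, then $D$ is symmetric, monotone and increasing, it controls the FWER, and $\beta_l(D)\ge\beta_l^*$ for all $l$.*

THEOREM 3.1. *Fix any ranking.*

(i) *If $E$ is eligible and $\beta_m(E)\ge\beta_m^*$ for every ancestor $m$ of $l$, then $\beta_l(E)\le\beta_l^*$.*

(ii) *If the critical values are ordered, then $\beta_l(D)=\beta_l^*$ for all $l$. Hence, among eligible rules, $D$ maximizes the criterion ranked first, subject to this the criterion ranked second, and so on.*

The index ranked first has no ancestors. This leads to the unconstrained maximum of each criterion, with no assumption on the critical values.

COROLLARY 3.1. *For every $j=1,\dots,k$,*

$$\max_{E\text{ eligible}}\beta_j(E)=\min_{|J|=j}P_\varepsilon\{\min X_J>f_{k-j+1}\}.\tag{4}$$

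*The maximum is attained by the step-up-down rule $\tilde D$ of Section 4, which does not depend on $\varepsilon$.*

For $1<j<k$, the value (4) is strictly larger than both values found in [11]. The stepdown procedure requires in addition that $\max X_J>f_k$, while the stepup procedure has $d_{k-j+1}>f_{k-j+1}$.

REMARK 3.1. For eligible rules that are monotone or increasing, these results remain true if (1) counts all rejections, of true or false hypotheses.

REMARK 3.2. For the stepdown ranking, the hypothesis on the ancestors in Theorem 3.1(i) may be replaced by the constraint of [11] that $E$ makes $l$ or more rejections only when $D$ makes $l-1$ or more. For the stepup ranking with ordered critical values, it may be replaced by the constraint that $E$ makes $l$ or more rejections whenever $D$ makes $l+1$ or more. Thus the constrained maximin assertions of Theorems 3.1 and 4.1 of [11] do hold for symmetric rules, and under (P).

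**4. The order of the critical values.** The stepup critical values are ordered when the null statistics are independent and identically distributed (Dalal and Mallows [3]). They are not ordered in every exchangeable model (Finner and Roters [6]). The following conditions cover all rankings at once.

LEMMA 4.1. *Let $X$ be exchangeable under $P_0$, and suppose that either*

(a) *the $X_i$ are independent under $P_0$ and $\alpha\le1/4$, or*

(b) $P_0\{X_1>f_1,X_2>f_1\}\le2\alpha/k^3$.

*Then, for every ranking, $t_l<f_{k-l+2}\le t_{l-1}$ for $l=2,\dots,k$.*

For equicorrelated normal statistics and fixed $k$, (b) holds for all sufficiently small $\alpha$. Dunnett and Tamhane [5] conjectured that the stepup values are ordered in this model. That cannot be true at every level.

EXAMPLE 4.1. In the equicorrelated normal model there are a correlation and a level $\alpha$, both close to 1, for which $d_3<d_2$.

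For increasing rules the question can be avoided. Take the ranking (3) and keep $t_l=f_{k-l+1}$ for $l\ge j$. For $l=j-1,\dots,1$ in turn, let $t_l$ be the larger of $t_{l+1}$ and the solution of (2), with $L_l$ formed from the values already chosen. Let $\tilde D$ and $\tilde\beta_l$ be defined like $D$ and $\beta_l^*$, but with these modified values. If the original values are ordered, then $\tilde D=D$.

THEOREM 4.1. *The rule $\tilde D$ is symmetric, monotone and increasing, it controls the FWER, and $\beta_l(\tilde D)=\tilde\beta_l$ for all $l$. If $E$ is eligible and increasing, and $\beta_m(E)\ge\tilde\beta_m$ for every ancestor $m$ of $l$, then $\beta_l(E)\le\tilde\beta_l$.*

With $j=k$, this is an optimality theorem for the stepup procedure that assumes nothing about its critical values.

REMARK 4.1. For independent statistics from a common family and $\alpha\le1/4$, Lemma 4.1 gives $d_n<f_{n+1}$ for all $n$. By (4), the stepup procedure for $k$ hypotheses then has a larger $\beta_j$, for every $j\le k$, than any eligible rule for $k+1$ hypotheses. The conflict among the criteria thus costs less than one extra hypothesis.

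**5. Conclusions.** Stepdown and stepup procedures are the extreme members of one family of maximin rules, in which the order statistics are examined according to the priority of the corresponding criteria. Three questions remain open here. We have not found the optimum among asymmetric rules when (P) fails. When the critical values are not ordered, the bounds of Theorem 3.1(i) still hold, but we identify the optimum only in the situations of Corollary 3.1 and Theorem 4.1. Finally, the conjecture of [5] is not settled at conventional levels.

**6. Proofs and auxiliary results.** Put $R_l=L_l\cap\{\max u\le t_l\}$. Call a set $N$ of size $k-l+1$ *tight* for $l$ if $P_0\{X_N\in R_l\}=1-\alpha$. By (2) a tight set exists, and under (P) every set of that size is tight.

The boundary of an increasing set meets each line with direction $(1,\dots,1)$ at most once. It is therefore a null set, and increasing sets are Lebesgue measurable.

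PROOF FOR EXAMPLE 2.1. The thresholds grow with the set, so a union of stable sets is stable. Hence $E$ is well defined, and it is increasing. The set of true hypotheses is stable with probability at least $1-\alpha$, so $E$ controls the FWER.

Let $N$ be the set accepted at $x$, and let $y$ arise by lowering the coordinates in $N$ and raising the others. Then $N$ is stable at $y$. A larger set that is stable at $y$ would also be stable at $x$. Hence $E$ is monotone.

Put $\psi(s)=1-F(s-1)$. Since $E$ is increasing, the guaranteed probability of two rejections is approached as $\theta$ tends to a permutation of $(1,1,-\infty)$. At each such point the limit is

$$\psi(f_3)\{\psi(s_1)+\psi(s_2)\}-\psi(f_3)^2 .$$

The same formula with $s_1=s_2=f_2$ applies to the stepdown procedure. In terms of $z=-\log F(s)$,

$$\frac{d\psi}{dz}=g(s)=\frac{(1+s^2)F(s)}{1+(s-1)^2},\qquad (1+s^2)\frac{g'(s)}{g(s)}=\frac1{\pi F(s)}-\frac{2(s^2-s-1)}{s^2-2s+2}.$$

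The last expression is negative for $s\ge2$, and $f_1>2$. Thus $\psi$ is strictly convex in $z$ on the relevant range. The $z$-values of $s_1$ and $s_2$ average to that of $f_2$, so $\psi(s_1)+\psi(s_2)>2\psi(f_2)$. $\square$

PROOF OF LEMMA 3.1. (i) The set $L_l$ contains every point whose coordinates, with at most one exception, are sufficiently negative. By (A3), each probability in (2) is therefore continuous and strictly increasing in $t_l$, with limits $0$ and $P_0\{X_N\in L_l\}$. It suffices to show that the latter exceeds $1-\alpha$.

This is clear if $U(l)$ is empty. Otherwise let $m=\min U(l)$, so that $U(l)=\{m\}\cup U(m)$. Then $L_l$ contains every $u$ whose first $k-m+1$ coordinates form a point of $R_m$, and this event has probability at least $1-\alpha$. It also contains the points with $u_1>t_m$ and all other coordinates sufficiently negative, which form a disjoint event of positive probability. The comparison with $f_{k-l+1}$ is immediate from (2).

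(ii) As long as $a<l<b$, the index examined is $l$ or an ancestor of $l$. Considering the step at which $l$ leaves the interval $(a,b)$, we obtain

$$x_{[m]}>t_m\text{ for all }m\in V(l)\cup\{l\}\quad\Longrightarrow\quad r(x)\ge l,\tag{5}$$

$$x_{[m]}\le t_m\text{ for all }m\in U(l)\cup\{l\}\quad\Longrightarrow\quad r(x)<l.\tag{6}$$

Symmetry of $D$ is clear. If $x\le y$ and the two searches first differ at the index $m$, then $r(x)<m\le r(y)$. So $r$ is nondecreasing, and $D$ is increasing because the $t_l$ are ordered.

With $r=r(x)$, we have $x_{[r]}>t_r$ if $r>0$, and $x_{[r+1]}\le t_{r+1}\le t_r$ if $r<k$. Thus $D$ rejects exactly the $r$ largest coordinates. Raising these and lowering the others changes none of the comparisons made, so $D$ is monotone.

Let $N\neq\varnothing$ index the true hypotheses, let $l=k-|N|+1$, and suppose that $x_N\in R_l$. Raise the coordinates outside $N$ above all those in $N$, obtaining $y$. By (6), $r(x)\le r(y)<l$. Hence $t_{r(x)}\ge t_l\ge\max x_N$, and no true hypothesis is rejected. Since $R_l$ is decreasing, (A1) and (A2) give $P_\theta\{X_N\in R_l\}\ge P_0\{X_N\in R_l\}\ge1-\alpha$.

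Finally, let $\theta_i\ge\varepsilon$ on a set $J$ of size $l$. If $x_J\in S_l$, then $r(x)\ge l$ by (5), and so $J\subset D(x)$. Since $S_l$ is increasing, this has probability at least $\beta_l^*$. $\square$

Two lemmas are needed for Theorem 3.1. The rejection regions of a weakly monotone rule need not be increasing, and the first lemma replaces them by regions that are.

For nonempty $J$ and $M>0$, let $C_J(M)$ be the set of $v\in\mathbf R^J$ for which some $x$ satisfies

$$E(x)=J,\qquad x_J<v,\qquad x_i<-M\ \text{ for }i\notin J.\tag{7}$$

This set is open and increasing, and it shrinks as $M$ grows. Put $C_J=\bigcap_MC_J(M)$. For a set $K$ with nonempty complement $N$, let $W_K$ be the set of $u\in\mathbf R^N$ such that

$$u_i\ge v_i\text{ for all }i\in J\setminus K,\quad\text{for some }J\supsetneq K\text{ and some }v\in C_J.\tag{8}$$

LEMMA 6.1. *Let $E$ be weakly monotone and control the FWER.*

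(i) *If $|J|=l$, then $\beta_l(E)\le P_\varepsilon\{X_J\in C_J\}$.*

(ii) *$P_0\{X_N\in W_K\}\le\alpha$. If $E$ is increasing, this remains true when every $J\not\subset K$ is allowed in (8).*

PROOF. (i) Take $M$ so large that $P_0\{\min X>-M\}>\alpha$. We claim that if $J\subset E(x)$ and $x_i<-M$ for all $i\notin J$, then $E(x)=J$.

If not, choose $i\in E(x)\setminus J$ and put $K=E(x)\setminus\{i\}$. Its complement $N$ is disjoint from $J$. By weak monotonicity, $E(y)$ meets $N$ for every $y>x$. Taking $\theta_N=0$ and $\theta_K\to\infty$, we get $\alpha\ge P_0\{X_N>x_N\}>\alpha$. This proves the claim.

Now take $\theta_i=\varepsilon$ on $J$ and $\theta_i\to-\infty$ elsewhere. By the claim, outside an event whose probability tends to zero, $J\subset E(X)$ implies that $X_J$ lies in the closure of $C_J(M)$. So $\beta_l(E)\le P_\varepsilon\{X_J\in C_J(M)\}$, and we let $M\to\infty$.

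(ii) For $T>0$, let $W_K(T)$ be the part of $W_K$ obtained from points $v$ with $v_i\le T$ on $J\cap K$. Suppose that $y_N\in W_K(T)$ and that $y_i\ge T$ on $K$. Applying (7) with $M>\max_i|y_i|$ gives a point $x<y$ with $E(x)=J$. In either case of the lemma, it follows that $E(y)\not\subset K$. Taking $\theta_N=0$ and $\theta_K\to\infty$ gives $P_0\{X_N\in W_K(T)\}\le\alpha$, and we let $T\to\infty$. $\square$

The second lemma uses the transfer argument of majorization theory [14]. Put $p(s)=P_0\{X_1>s\}$. For $\tau\in\mathbf R^n$, define the number $\bar\tau$ by $p(\bar\tau)=n^{-1}\sum_i p(\tau_i)$.

LEMMA 6.2. *Assume (P), and let $Y=(X_1,\dots,X_n)$. Then*

$$P_0\{Y\in L_l,\ Y\le\tau\}\le P_0\{Y\in L_l,\ \max Y\le\bar\tau\}\qquad(n=k-l+1),\tag{9}$$

$$P_\varepsilon\{Y\in G_l,\ Y>\tau\}\le P_\varepsilon\{Y\in G_l,\ \min Y>\bar\tau\}\qquad(n=l).\tag{10}$$

*Inequality (10) is strict unless all the $\tau_i$ are equal.*

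PROOF. If the $\tau_i$ are not all equal, relabel so that $\tau_1<\bar\tau<\tau_2$. Replace these two values by $\tau_1'\le\bar\tau\le\tau_2'$, at least one of which equals $\bar\tau$, in such a way that

$$I_1=(\tau_1,\tau_1'],\qquad I_2=(\tau_2',\tau_2]$$

have the same probability for $Y_1$ under $P_0$. This leaves $\bar\tau$ unchanged, and finitely many such steps make all coordinates equal. It is therefore enough to consider one step.

For (9), let

$$Q=\{Y\in L_l,\ Y_2\le\tau_2',\ Y_i\le\tau_i\text{ for }i\ge3\}.$$

The step adds $P_0\{Q,\,Y_1\in I_1\}$ to the left side. Exchanging $Y_1$ and $Y_2$ shows that it removes at most $P_0\{Q,\,Y_1\in I_2\}$. The event $Q$ is decreasing and the two intervals are equally probable. By (P), the gain is at least the loss.

For (10), let

$$Q=\{Y\in G_l,\ Y_2>\tau_1',\ Y_i>\tau_i\text{ for }i\ge3\}.$$

The step removes at most $P_\varepsilon\{Q,\,Y_1\in I_1\}$. By exchangeability, it adds $P_\varepsilon\{Q,\,Y_1\in I_2\}$. This gain is positive, since $Q$ occurs whenever $Y_2,\dots,Y_l$ are large enough. Now $Q$ is increasing, so (P) gives

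$$P_\varepsilon\{Q\mid Y_1\in I_1\}\le P_\varepsilon\{Q\mid Y_1\in I_2\},\qquad P_\varepsilon\{Y_1\in I_1\}<P_\varepsilon\{Y_1\in I_2\}.$$

Hence the gain exceeds the loss. $\square$

PROOF OF THEOREM 3.1. We prove (i) by induction in order of rank, together with the assertion that $\beta_l(E)=\beta_l^*$ then implies

$$S_l\subset C_J\quad\text{for every }J\text{ of size }l.\tag{11}$$

Since ancestors of ancestors are ancestors, the induction hypothesis gives (11) at every ancestor of $l$.

*Step 1: the larger ancestors.* Let $|K|=l-1$ and $m\in U(l)\cup\{l\}$, and suppose that (11) holds at $m$. We claim that

$$\{u:u_{[m-l+1]}>t_m\}\subset W_K.\tag{12}$$

Given such a $u$, let $J$ consist of $K$ and the indices of the $m-l+1$ largest coordinates of $u$. Let $v$ agree with $u$ on $J\setminus K$ and be very large on $K$. The index $m$ is ranked ahead of $l,\dots,m-1$, so $V(m)\subset\{1,\dots,l-1\}$. The large coordinates therefore meet all the conditions defining $G_m$. Hence $v\in S_m\subset C_J$, which proves (12).

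In particular, $W_K\supset L_l^c$ when $|K|=l-1$. The same argument, with an ancestor $m$ of $l$ in the role of $l$, gives

$$W_K\supset R_m^c\qquad\text{when }|K|=m-1.\tag{13}$$

*Step 2: the smaller ancestors.* We claim that, for $|J|=l$, $C_J$ lies in the closure of $G_l$. Suppose instead that $v\in C_J$ and $v_{[m]}<t_m$ for some $m\in V(l)$. Let $K$ index the $m-1$ largest coordinates of $v$. We may assume that its complement $N$ is tight for $m$. Under (P) this is automatic, and for symmetric $E$ it is achieved by permuting $J$ and $v$.

Consider the nonempty open set of $u\in\mathbf R^N$ with

$$v_i<u_i<t_m\ \text{ for }i\in J\setminus K,\qquad u_i<\min_st_s\ \text{ for }i\notin J.$$

It lies in $W_K$ by (8). It also lies in $R_m$. Indeed, $m$ is ranked ahead of $m+1,\dots,l$, so each $m'\in U(m)$ exceeds $l$. Thus $m'-m+1>|J\setminus K|$, which gives $u_{[m'-m+1]}\le t_{m'}$. By (13) and (A3), $P_0\{X_N\in W_K\}>\alpha$, contrary to Lemma 6.1(ii).

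*Step 3: the bound.* If some $C_J$ with $|J|=l$ is empty, then $\beta_l(E)=0<\beta_l^*$. Otherwise put

$$\tau_{J,i}=\inf\{v_i:v\in C_J\},\qquad \tau_J=(\tau_{J,i})_{i\in J}.$$

For $|K|=l-1$ and $i\notin K$, the set $W_K$ contains $\{u_i>\tau_{K\cup\{i\},i}\}$. Step 1 and Lemma 6.1(ii) therefore give

$$P_0\{X_N\in L_l,\ X_i\le\tau_{K\cup\{i\},i}\text{ for all }i\in N\}\ge1-\alpha.\tag{14}$$

In particular, all the $\tau_{J,i}$ are finite. Step 2 and Lemma 6.1(i) give, for every $J$ of size $l$,

$$\beta_l(E)\le P_\varepsilon\{X_J\in C_J\}\le P_\varepsilon\{X_J\in G_l,\ X_J>\tau_J\}.\tag{15}$$

Suppose first that $E$ is symmetric. Then the $C_J$ are copies of one symmetric set, and the $\tau_{J,i}$ have a common value. By (14) and (2), this value is at least $t_l$. So $C_J$ lies in the closure of $S_l$, and $\beta_l(E)\le\beta_l^*$. If equality holds, apply (15) to a set $J$ attaining the minimum in $\beta_l^*$. This shows that $S_l\setminus C_J$ is null for that $J$, and hence for all $J$.

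Suppose next that (P) holds. By (14), (9) and (2), for each $K$ the average of $p(\tau_{K\cup\{i\},i})$ over $i\notin K$ is at most $p(t_l)$. Each pair $(J,i)$ with $i\in J$ arises from exactly one $K$. Hence

$$\binom kl^{-1}\sum_{|J|=l}p(\bar\tau_J)\le p(t_l).\tag{16}$$

Some $J$ therefore has $\bar\tau_J\ge t_l$, and (15) and (10) give $\beta_l(E)\le\beta_l^*$.

The right side of (10) is strictly decreasing in $\bar\tau$. So if $\beta_l(E)=\beta_l^*$, then $\bar\tau_J\le t_l$ for every $J$, and (16) forces $\bar\tau_J=t_l$ for every $J$. The strictness in Lemma 6.2 now gives $\tau_{J,i}=t_l$ for all $J$ and $i$. Thus $C_J$ lies in the closure of $S_l$, and by (15), $S_l\setminus C_J$ is again null.

In both cases (11) follows. For if $v\in S_l\setminus C_J$, then no point below $v$ belongs to the increasing set $C_J$, and these points fill a part of the open set $S_l$ of positive measure. This proves (i).

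Part (ii) follows from Lemma 3.1(ii) and part (i) applied to $D$. $\square$

PROOF OF REMARKS 3.1 AND 3.2. Let $E$ be monotone or increasing, and let $i\in E(x)$. Set $\theta_i=0$. In the monotone case, send the other parameters to $\infty$ on $E(x)$ and to $-\infty$ off $E(x)$. In the increasing case, send them all to $\infty$. Either way, $P_0\{X_i\ge x_i\}\le\alpha$. Hence $E$ never rejects a hypothesis whose statistic is below a certain constant. Along the sequence used in Lemma 6.1(i), the probability of rejecting a true hypothesis thus tends to zero, and that bound also holds when all rejections are counted. The upper bounds use (1) only through Lemma 6.1(i), and counting all rejections preserves the lower bounds. This proves Remark 3.1.

For the stepdown ranking, $U(l)$ is empty, so Step 1 is not needed. The constraint, applied to the points $x$ in (7) with $M$ large, gives the conclusion of Step 2 directly. For the stepup ranking, $V(l)$ is empty, so Step 2 is not needed. If $|K|=l-1$, $y_N\notin L_l$ and $y_K$ is large, then $D$ makes at least $l+1$ rejections at $y$, and the constraint gives $E(y)\not\subset K$. So $L_l^c$ may be added to $W_K(T)$ in the proof of Lemma 6.1(ii), which yields (14). In both cases Step 3 applies. $\square$

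PROOF OF LEMMA 4.1. Let $2\le n\le k$ and $q=n-1$, and let $Y_1\le\dots\le Y_q$ be the ordered values of $X_1,\dots,X_q$. We show that

$$P_0\{Y_q\le f_n,\ Y_i>f_i\text{ for some }i<q\}<P_0\{Y_q\le f_n<X_n\}.\tag{17}$$

The right side equals $P_0\{Y_q\le f_n\}-(1-\alpha)$. So (17) says that the event $\{Y_q\le f_n,\ Y_i\le f_i\text{ for all }i<q\}$ has probability greater than $1-\alpha$. For $l=k-q+1$, this event implies $(X_1,\dots,X_q)\in L_l$, because $t_m\ge f_{k-m+1}$. Hence $t_l<f_n\le t_{l-1}$, as required. For $q=1$, (17) is trivial, so let $q\ge2$.

(a) Put $\lambda=-\log(1-\alpha)<0.29$, so that $P_0\{X_1\le f_i\}=e^{-\lambda/i}$, and condition on $Y_q\le f_n$. The right side of (17) becomes $1-e^{-\lambda/n}>0.95\lambda/n$.

The event $Y_i>f_i$ requires $m=n-i$ of the variables to exceed $f_i$. They do so independently, each with conditional probability $1-e^{-\lambda m/(in)}\le\lambda m/(in)$. The event therefore has conditional probability at most

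$$\binom{n-1}{m}\Big(\frac{\lambda m}{in}\Big)^m\le\frac\lambda n\,\frac{m^m}{m!}\Big(\frac\lambda i\Big)^{m-1}.$$

Here $m\ge2$, so $m^m/m!\le2e^{m-2}$. The terms with $i\ge2$ sum to at most

$$\frac\lambda n\cdot\frac{\lambda}{1-e\lambda/2}<0.48\,\frac\lambda n.$$

The term with $i=1$ is at most $(\lambda/n)\,q(\lambda q/n)^{q-1}<0.39\lambda/n$. Since $0.48+0.39<0.95$, (17) follows.

(b) Let $\kappa$ be the probability in (b). The left side of (17) is at most $\binom q2\kappa$. The right side is $1/n$ times the probability that exactly one of $X_1,\dots,X_n$ exceeds $f_n$, and so is at least $\{\alpha-\binom n2\kappa\}/n$. Thus (17) holds if $nq^2\kappa<2\alpha$, which follows from (b). $\square$

PROOF FOR EXAMPLE 4.1. Under $P_0$ let $X_i=\sigma Z_0+Z_i$, with independent standard normal $Z_i$. Fix $\nu,\delta>0$, and choose $\alpha$ so that $d_1=-\nu\sigma^2$. For $n=2,3$, put

$$A_n=\Big\{\min_{i\le n}X_i\le d_1,\ \max_{i\le n}X_i\le d_1+\delta\Big\},\qquad M_n=\max\Big(\min_{1\le i\le n}Z_i,\ \max_{1\le i\le n}Z_i-\delta\Big).$$

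Then $A_n=\{\sigma Z_0\le d_1-M_n\}$. The density of $\sigma Z_0$ at $d_1+s$ is proportional to $\exp(\nu s-s^2/(2\sigma^2))$. By monotone convergence, as $\sigma\to\infty$,

$$\frac{P_0(A_n)}{1-\alpha}\to g_n=\frac{\mathbb E\,e^{-\nu M_n}}{\mathbb E\,e^{-\nu Z_1}}.$$

To evaluate $g_n$, take $Z_1$ to be the minimum, at the cost of a factor $n$. Tilting by $e^{-\nu Z_1}$ replaces $Z_1$ by $Z_1-\nu$. Also, $\min(1,e^{\nu s})=P\{s+T/\nu\ge0\}$ for an independent standard exponential variable $T$. Hence

$$g_n=nP\{Z_1-\nu\le Z_i\le Z_1+\delta-\nu+T/\nu\ \text{ for }2\le i\le n\}.$$

Dropping the lower bounds changes $g_n$ by $O(e^{-\nu^2/4})$. Put $h_n(s)=n\,\mathbb E[\Phi(Z_1+s)^{n-1}]$, which has bounded derivatives and $h_n(0)=1$. Take $\delta=\nu-\nu^{-1}-\nu^{-5/2}$. Taylor expansion gives, as $\nu\to\infty$,

$$g_n=1+\tfrac12h_n''(0)\nu^{-2}-h_n'(0)\nu^{-5/2}+O(\nu^{-3}).$$

Since $h_2(s)=2\Phi(s/\sqrt2)$, we have $h_2''(0)=0$ and $h_2'(0)>0$. With $\varphi=\Phi'$, integration by parts gives $h_3''(0)=3\int\varphi^3>0$. So $g_2<1<g_3$ for large $\nu$. For such $\nu$ and large $\sigma$, $P_0(A_2)<1-\alpha<P_0(A_3)$. The first inequality gives $d_2>d_1+\delta$, and the second then gives $d_3<d_1+\delta$. $\square$

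PROOF OF THEOREM 4.1. All sets are now formed from the modified values. These values are ordered, and $P_0\{X_N\in R_l\}\ge1-\alpha$ for all $l$ and $N$. The existence argument in Lemma 3.1(i) and the proof of Lemma 3.1(ii) use nothing more. So $\tilde D$ has the stated properties, with $\beta_l(\tilde D)\ge\tilde\beta_l$. Equality will follow from the upper bound.

For the upper bound we repeat the induction of Theorem 3.1, including (11). If $t_l$ solves (2), the proof is unchanged. Step 2 needs tight sets only for $m\in V(l)$, and these indices are at least $j$, where (2) holds.

Otherwise $l<j$, and $t_l=t_m$, where $m\in(l,j]$ is the first index after $l$ at which (2) holds. This $m$ is an ancestor of $l$. Suppose that $|J|=l$, $v\in C_J$ and $v_i<t_m$. Choose $N$ of size $k-m+1$ with $N\cap J=\{i\}$, and let $K$ be its complement. As in Step 2, we may assume that $N$ is tight for $m$.

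Since $E$ is increasing, Lemma 6.1(ii) and (13) show that $R_m^c\cup\{u_i\ge v_i\}$ has null probability at most $\alpha$. But $R_m$ contains the points with $v_i<u_i<t_m$ and all other coordinates sufficiently negative, so this probability exceeds $\alpha$. The contradiction shows that $C_J\subset\{\min v\ge t_l\}$. This set is the closure of $S_l$, since $V(l)$ is empty. The bound and (11) now follow from Lemma 6.1(i), as in Step 3. $\square$

PROOF OF COROLLARY 3.1. Use the ranking (3). The index $j$ has no ancestors and $t_j=f_{k-j+1}$, so both $\beta_j^*$ and $\tilde\beta_j$ equal the right side of (4). Theorem 3.1(i) bounds $\beta_j(E)$ by this value for every eligible $E$. By Theorem 4.1, the eligible rule $\tilde D$ attains it. $\square$
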